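# When Rate-Splitting and Superposition Coding Achieve Capacity for the K-User Broadcast Channel with Two Nested Multicast Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $K$-user discrete memoryless (DM) broadcast channel (BC) with two nested multicast messages is considered. Its $L$ private receivers want both messages, and its $K-L$ common receivers want only the first. Salman and Varanasi showed that rate-splitting and superposition coding achieve capacity for several partially ordered classes of channels. We prove a capacity theorem that contains all of their classes and requires neither a weakest private receiver nor a weakest common receiver. In particular, it solves the degraded compound BC with two weak receivers and any number of strong ones, without assuming an intermediate receiver.

We then determine exactly which patterns of degradedness between common and private receivers make this scheme optimal. The proof also shows that the Nair–El Gamal inner bound for three receivers is strictly suboptimal. Finally, when no ordering is assumed, membership in the capacity region is undecidable, already for linear deterministic channels with one private and five common receivers.

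## I. Introduction

In the DM BC with two nested multicast messages, a common message $M_0$ is intended for all $K$ receivers. A private message $M_1$ is intended for those indexed by $\mathcal S=\{1,\dots,L\}$. The other receivers are indexed by $\mathcal C=\{L+1,\dots,K\}$, and $1\le L<K$. Capacity results for this model usually assume that some receivers are stronger than others in one of three senses. Let $Y$ and $Z$ be outputs of channels with input $X$.

**Definition 1.** $Z$ is *degraded* from $Y$, written $Z\lhd Y$, if the channel to $Z$ equals the channel to $Y$ followed by some further channel.

**Definition 2.** $Y$ is *less noisy* than $Z$, written $Z\prec Y$, if $I(U;Z)\le I(U;Y)$ for every $p(u,x)$.

**Definition 3.** $Y$ is *more capable* than $Z$, written $Z\preceq Y$, if $I(X;Z)\le I(X;Y)$ for every $p(x)$.

Each relation implies the next.

Körner and Marton [2] solved the case $K=2$. Diggavi and Tse [3] treated a single private receiver, or a single common receiver, when every common receiver is degraded from every private one. Weingarten *et al.* [4] allowed several receivers of each kind, provided that a fictitious receiver lies between the two groups in the degraded order.

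For $K=3$ and $L=1$, Nair and El Gamal [5] gave an inner bound that combines indirect decoding with Marton coding. They proved it tight when $Y_3\prec Y_1$, and its optimality in general was left open. For $K=3$ and $L=2$, Nair and Yazdanpanah [6] showed that superposition coding can be suboptimal.

The work closest to ours is that of Salman and Varanasi [1], who found the capacity region of several classes with arbitrary $K$ and $L$. Each class has either a least capable private receiver, or a common receiver that is more noisy than all other receivers.

More recently, Huang, Liu and Liu [7] showed that Marton's two-receiver inner bound is suboptimal. Salek and Smith [8] characterized the two-receiver capacity region by stationary auxiliary variables with unbounded alphabets. Undecidability is known for network coding [9] and for approximate representations of matroids [10], [11]. These results do not concern a BC with a fixed number of receivers and nested messages.

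### A. An Overview of Results

Our first result, Theorem 1, contains Theorems 1 and 3 of [1]. Its converse conditions on the past of one channel and the future of another, and uses a new inequality to control all private receivers at once. When there are two common receivers, it removes the fictitious receiver of [4].

Our second result, Theorem 2, shows that this is as far as degradedness between the two groups can go. The inner bound of [1] is tight for every channel with a given pattern if and only if Theorem 1 applies to that pattern. Theorem 3 shows that adding Marton coding as in [5] does not settle the three-receiver problem.

Our third result, Theorem 4, concerns channels with no ordering. No algorithm decides membership in their capacity regions, even for $K=6$ and $L=1$.

Section II fixes notation, Section III presents the results, and Section IV concludes. The counterexamples and the undecidability proof are in Appendices A–C.

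## II. Preliminaries and Definitions

All alphabets are finite. The messages are independent and uniform, with rates $R_0$ and $R_1$. The capacity region is the closure of the set of rate pairs achievable with vanishing average error probability. Logarithms are natural except in Theorem 4 and Appendix C.

Superposition coding over $k$ channel uses (see [1, Theorem 1]) achieves every pair for which, for some $p(u,x^k)$ and all $c\in\mathcal C$, $s\in\mathcal S$,
$$kR_0\le I(U;Y_c^k),\qquad kR_1\le I(X^k;Y_s^k|U),\qquad k(R_0+R_1)\le I(X^k;Y_s^k).\tag{1}$$

The rate-splitting scheme of [1] assigns an auxiliary variable $U_c$ to each common receiver. Let $\mathcal R$ be the closed convex hull of the pairs satisfying
$$
\begin{aligned}
R_0&\le I(U_c;Y_c), &&\text{(2a)}\\
R_0+R_1&\le I(U_c;Y_c)+I(X;Y_s|U_c), &&\text{(2b)}\\
R_0+R_1&\le I(X;Y_s) &&\text{(2c)}
\end{aligned}
$$
for all $c,s$, where $U_{c_1}-\cdots-U_{c_{K-L}}-X$ is a Markov chain for some ordering of $\mathcal C$.

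The region of [1, Theorem 2] is given by (2) together with $R_1\le I(X;Y_s|U_{c_1})$. Dropping that condition preserves achievability. Indeed, if $t=(R_1-\min_s I(X;Y_s|U_{c_1}))^+$, then $(R_0+t,R_1-t)$ satisfies it and (2), and the common message can carry private bits.

**Lemma 1** (Nair and Wang [12, Lemma 1]). *If $Z\prec Y$ and $M-X^n-(Y^n,Z^n)$ is a Markov chain, then*
$$I(Z^{i-1};Z_i|M)\le I(Y^{i-1};Z_i|M),\qquad I(Z^{i-1};Y_i|M)\le I(Y^{i-1};Y_i|M).$$

## III. Main Results

### A. A New Converse

The following lemma bounds the entropy of a third output using the auxiliary variable formed from two others. Part (a) is a form of the Csiszár sum lemma [13].

**Lemma 2.** *Let $P,Q,Y$ be outputs of DM channels with input $X$, and let $M-X^n-(P^n,Q^n,Y^n)$ be a Markov chain. Put*
$$V_i=(M,P^{i-1},Q_{i+1}^n),\qquad \Delta=\sum_i I(P^{i-1};Q_i|M,Q_{i+1}^n).$$

*(a) $H(P^n|M)=\sum_iH(P_i|V_i)+\Delta$ and $H(Q^n|M)=\sum_iH(Q_i|V_i)+\Delta$.*

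*(b) If $P\prec Y$, $Q\prec Y$, and at least one of $P,Q$ is degraded from $Y$, then*
$$H(Y^n|M)\le\sum_iH(Y_i|V_i)+\Delta .$$

*Proof.* The identity for $Q$ is the chain rule. So is the identity for $P$, once the Csiszár sum lemma is used to write $\Delta=\sum_iI(Q_{i+1}^n;P_i|M,P^{i-1})$.

Reversing time exchanges the roles of $P$ and $Q$, so in (b) we may assume $Q\lhd Y$. Each term in the statement involves at most one output per time index and therefore depends only on the marginal channels. Hence we may generate $Q_i$ from $Y_i$ with independent noise. Telescoping gives
$$
\begin{aligned}
H(Y^n|M)-H(P^n|M)&=\sum_i\big[H(P^{i-1},Y_i^n|M)-H(P^{i},Y_{i+1}^n|M)\big]\\
&=\sum_i\big[H(Y_i|V_i,Y_{i+1}^n)-H(P_i|V_i,Y_{i+1}^n)\big]\\
&\le\sum_i\big[H(Y_i|V_i)-H(P_i|V_i)\big].
\end{aligned}
$$
The second line holds because $Q_{i+1}^n$ is generated from $Y_{i+1}^n$. The third holds because $(V_i,Y_{i+1}^n)-X_i-(Y_i,P_i)$ is a Markov chain and $P\prec Y$, so that $I(Y_{i+1}^n;Y_i|V_i)\ge I(Y_{i+1}^n;P_i|V_i)$. Now apply (a). ∎

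The channel $P$ below need not be a receiver. Such auxiliary channels also appear in [4], [12] and [14].

**Theorem 1.** *Let $P$ be a channel with input $X$, let $\mathcal C=\mathcal C_1\cup\mathcal C_2$ be a partition, let $j\in\mathcal C_1$, and let $\mathcal S_0\subseteq\mathcal S$. Suppose that:*

- *(i) $Y_j\prec Y_c$ for all $c\in\mathcal C_1$, and $Y_c\prec P$ for all $c\in\mathcal C_2$;*
- *(ii) for each $s\in\mathcal S$ there is an $r\in\mathcal S_0$ with $Y_r\preceq Y_s$;*
- *(iii) for each $r\in\mathcal S_0$, either $Y_r=P$, or $Y_r$ is less noisy than both $P$ and $Y_j$ and at least one of these two is degraded from $Y_r$.*

*Then the capacity region is $\mathcal R$. It equals the closure of the set of pairs satisfying*
$$
\begin{aligned}
&R_0\le I(U;Y_c),\qquad R_0\le I(V;Y_j),\qquad R_1\le I(X;Y_r|U),\\
&R_0+R_1\le I(V;Y_j)+I(X;Y_r|V),\qquad R_0+R_1\le I(X;Y_r)
\end{aligned}\tag{3}
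$$
*for all $c\in\mathcal C_2$ and $r\in\mathcal S_0$, for some $U-V-X$. The same holds for $\mathcal C_1=\emptyset$, with $Y_j$ read as a constant and the inequalities involving $V$ omitted.*

*Proof.* Take $U_c=U$ for $c\in\mathcal C_2$ and $U_c=V$ for $c\in\mathcal C_1$. By (i) and (ii), the inequalities (3) imply (2). It remains to prove the converse.

Let $U_i=(M_0,P^{i-1})$, and use Lemma 2 with $M=M_0$ and $Q=Y_j$. By Fano's inequality, for every common receiver $c$ and private receiver $r$,
$$nR_0\le I(M_0;Y_c^n)+o(n),\qquad nR_1\le I(X^n;Y_r^n|M_0)+o(n).$$
For $c\in\mathcal C_2$ and $r\in\mathcal S_0$ we have $Y_c\prec P\prec Y_r$. Lemma 1 therefore gives
$$I(M_0;Y_c^n)\le\sum_iI(M_0,Y_c^{i-1};Y_{c,i})\le\sum_iI(U_i;Y_{c,i}),$$
$$I(X^n;Y_r^n|M_0)=\sum_i\big[H(Y_{r,i}|M_0,Y_r^{i-1})-H(Y_{r,i}|X_i)\big]\le\sum_iI(X_i;Y_{r,i}|U_i).$$
Lemma 2(a) gives
$$I(M_0;Y_j^n)\le\sum_iI(V_i;Y_{j,i})-\Delta.\tag{4}$$
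By (iii), either part (a) or part (b) of that lemma applies to $Y_r$. Subtracting $\sum_iH(Y_{r,i}|X_i)$ gives
$$I(X^n;Y_r^n|M_0)\le\sum_iI(X_i;Y_{r,i}|V_i)+\Delta.\tag{5}$$

Since $\Delta\ge0$, (4) yields the second inequality of (3). The sum of (4) and (5) yields the fourth. The last follows from Fano's inequality at $Y_r$. Finally, let $J$ be an independent uniform time index, and set $U=(U_J,J)$, $V=(V_J,J)$ and $X=X_J$. Then $U$ is a function of $V$, as required. ∎

**Remark 1.** Taking $\mathcal S_0=\{r\}$ and $P=Y_r$ gives Theorem 3 of [1] and Cases (i) and (iii) of its Theorem 1. Taking $P$ constant and $\mathcal C_2=\emptyset$ gives Case (ii). Taking $\mathcal C_1=\emptyset$ gives the DM setting of [4].

**Corollary 1.** *Let $K-L=2$. Suppose that each private receiver is less noisy than both common receivers, and that at least one of the two is degraded from it. Then the capacity region is the closure of the set of pairs satisfying*
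$$R_0\le\min_{c\in\mathcal C}I(U;Y_c),\qquad R_1\le\min_{s\in\mathcal S}I(X;Y_s|U)$$
*for some $p(u,x)$.*

*Proof.* Achievability follows from (1), whose last inequality is redundant here. For the converse take $P=Y_{K-1}$ and $j=K$. By Lemma 2(a), (4) holds for both common receivers. Put $\delta=\Delta/n$ and $m=\min_cI(V;Y_c)$. Then $\delta\le m$ and, up to $o(1)$,
$$R_0\le m-\delta,\qquad R_1\le I(X;Y_s|V)+\delta .$$
Let $U$ be $V$ erased independently with probability $t=\delta/m$, with $t=0$ if $m=0$. Then $I(U;Y_c)\ge m-\delta$ and
$$I(X;Y_s|U)=I(X;Y_s|V)+tI(V;Y_s)\ge I(X;Y_s|V)+\delta.\qquad∎$$

**Example 1.** Let $X=(X_1,X_2,X_3)$ consist of three bits, and let $L=2$. The private receiver $Y_1$ sees $X$ with probability $1/2$. The private receiver $Y_2$ sees $X_1$ or $X_2$, each with probability $1/2$, and knows which. The common receivers $Y_3$ and $Y_4$ see $X_1$ and $X_2$, respectively, with probability $1/2$.

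Corollary 1 applies. The private receivers are incomparable, as are the common receivers, so the results of [1] do not.

Nor is there an intermediate channel $P$ with $Y_3,Y_4\prec P\prec Y_1,Y_2$. Take $X_3$ constant, $X_1,X_2$ independent and uniform, and $U=X_1\oplus X_2$. Such a $P$ would satisfy both
$$I(X;P)\ge I(X_1;Y_3)+I(X_2;Y_4)=\ln2\quad\text{and}\quad I(X;P)\le I(U;Y_2)+I(X;Y_1|U)=\tfrac12\ln 2.$$

### B. The Patterns for Which Rate-Splitting Is Optimal

A *pattern* is a set $\mathcal E\subseteq\mathcal S\times\mathcal C$. A channel *obeys* $\mathcal E$ if $Y_c\lhd Y_s$ whenever $(s,c)\in\mathcal E$.

**Theorem 2.** *The region $\mathcal R$ is the capacity region of every DM BC obeying $\mathcal E$ if and only if one of the following holds:*

- *(A) $L=1$ and at most one pair is missing from $\mathcal E$;*
- *(B) $L\ge2$, no pair is missing from $\mathcal E$, and $K-L\le2$.*

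*Proof.* For (A), apply Theorem 1 with $P=Y_1$ and $\mathcal C_1=\{j\}$, where $j$ is the exceptional receiver if there is one. For (B), take $\mathcal C_1=\{K\}$, with $P$ constant if $K-L=1$ and $P=Y_{K-1}$ if $K-L=2$.

Every other pattern falls into one of three cases:

1. $L\ge2$ and $K-L\ge3$;
2. $L\ge2$ and some pair is missing;
3. $L=1$ and two pairs are missing.

Appendix A treats the first two cases and Appendix B the third. In each, we construct a channel obeying $\mathcal E$ and an achievable pair outside $\mathcal R$. ∎

**Remark 2.** The first case shows that Corollary 1 fails for three common receivers, even when all are degraded from both private receivers. The second strengthens [6]: for $K=3$ and $L=2$, superposition coding can fail even if the common receiver is degraded from one of the private receivers.

In the third case we can also rule out the Marton-type scheme of [5]. For $K=3$, $L=1$ and any $p(u_1,u_2,u_3,x)$, put
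$$
\begin{aligned}
N_1&=I(U_1,U_2;Y_2)+I(X;Y_1|U_1,U_2),\\
N_2&=I(U_1,U_2;Y_2)+I(U_1,U_3;Y_3)-I(U_2;U_3|U_1)+I(X;Y_1|U_1,U_2,U_3),\\
N_3&=I(X;Y_1|U_1).
\end{aligned}
$$
Let $\mathcal N$ be the closed convex hull of the pairs that satisfy, for some such distribution,
$$R_0+R_1\le N_1,\qquad 2R_0+R_1\le N_2,\qquad 2R_0+2R_1\le N_2+N_3.\tag{6}$$

Under its Markov conditions, the inner bound of [5, Proposition 5] includes the first two inequalities of (6) and $R_1\le N_3$. It is therefore contained in $\mathcal N$. Also $\mathcal R\subseteq\mathcal N$: take $U_1$ to be whichever of $U_2,U_3$ comes first in the chain, and add inequalities from (2a) and (2b).

**Theorem 3.** *There is a three-receiver DM BC with $L=1$ whose capacity region is not contained in $\mathcal N$. In particular, the Nair–El Gamal inner bound is strictly suboptimal.*

The proof is in Appendix B. The better code sends each symbol twice, and so pays Marton's covering penalty once for every two channel uses.

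### C. Channels with No Ordering

The preceding counterexamples leave open whether some other explicit description works for all channels. The next theorem excludes every description for which membership can be decided.

**Theorem 4.** *Consider deterministic BCs with $K=6$ and $L=1$ whose outputs are $\mathbb F_2$-linear functions of a binary input vector. There is no algorithm that, given such a channel and integers $R_0,R_1$, decides whether the pair $(R_0,R_1)$, in bits, lies in the capacity region.*

The proof is in Appendix C. The common receivers force any code at the target rates to be close to a subspace invariant under two linear maps. Such subspaces can encode the word problem of a group.

### D. Less Noisy in Place of Degraded: A Discussion

Suppose that patterns are defined by $\prec$ instead of $\lhd$. All our counterexamples remain valid. Theorem 1 still covers (A), and it covers (B) when $K-L=1$. Thus only the full pattern with $L\ge2$ and two common receivers is undecided.

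Lemma 2(b) cannot settle that case, because it fails without degradedness. Let $X\in\mathbb F_2^2$. Let $P=Q$ reveal a uniformly chosen nonzero linear functional and its value, and let $Y$ reveal $X$ with probability $2/3$. Any two rows of $P$ are at total variation distance $2/3$, so $I(U;P)\le\frac23I(U;X)=I(U;Y)$ by [15].

Now send one uniform symbol twice, and mark the second use with a prime. Part (b) would assert
$$I(Y;Y')+I(P;Q')\ge I(Y;Q')+I(P;Y').$$
The two sides are $11/9$ and $12/9$ bits.

## IV. Conclusion

The known capacity classes for two nested multicast messages were enlarged, and the degradedness patterns for which the inner bound of [1] is always tight were determined completely. The Nair–El Gamal bound was shown to be suboptimal, and the general six-receiver problem to be undecidable.

We have not resolved the less noisy case of Section III-D, nor decidability for $3\le K\le5$. Theorem 4 concerns exact membership and does not exclude algorithms that approximate the capacity region.

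## Appendix A: Proof of Theorem 2 for $L\ge2$

Call an output $Y$ a *selector* if it equals $(j,f_j(X))$ with probability $w_j$ and is erased with the remaining probability. We require $f_j(X)$ to be uniform on $q_j$ values when $X$ is uniform. Put
$$C_Y=\sum_jw_j\ln q_j,\qquad d_Y(p)=\sum_jw_j\big[\ln q_j-H_p(f_j(X))\big].$$
For every $p(u,x)$,
$$I(X;Y|U)=C_Y-\mathbb E\,d_Y(p_{X|U}),\qquad I(U;Y)\le\mathbb E\,d_Y(p_{X|U}).\tag{7}$$
Consider two channel uses in which each of $X,X'$ is uniform given $U$. Then
$$I(X,X';Y,Y'|U)=2C_Y-\Omega_Y,\qquad \Omega_Y=\sum_{j,k}w_jw_k\,I(f_j(X);f_k(X')|U).\tag{8}$$
Moreover, $I(U;Y,Y')=\Omega_Y$ if $Y$ and $Y'$ are independent.

Each construction below has two private receivers, and any further private receivers are copies of $Y_1$. We write $C_s,\Omega_s$ for $C_{Y_s},\Omega_{Y_s}$.

To equalize the two private rates, we give one private receiver a dedicated link. This is an extra input that reaches that receiver alone through an erasure channel. Its capacity, which may be any nonnegative number, is included in $C_s$. The first relation in (7) then holds with $\le$, and (8) holds when the link inputs are independent and uniform. The required degradedness relations are unaffected. We choose the link so that
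$$C_1-\Omega_1/2=C_2-\Omega_2/2.\tag{9}$$

### A. Three common receivers

Let $X=(X_1,X_2)\in\mathbb F_3^2$, $X_3=X_1+X_2$ and $X_4=X_1-X_2$. Put $d=2\ln3-H(X)$ and $d_c=\ln3-H(X_c)$. We first show that for some $\kappa\in(2/3,1)$ and every input law,
$$\kappa(d_1+d_2+d_3)\le d+d_4.\tag{10}$$

Any two of $X_1,X_2,X_3$ determine $X$, so
$$3d-2(d_1+d_2+d_3)=\sum_{a<b\le3}I(X_a;X_b)\ge0.$$
If equality holds, these three variables are pairwise independent and have equal entropies. The law of $X_1+x$ is then the same for all $x$ in the support of $X_2$. So either $X_2$ is constant or $X_1$ is uniform, which means that $X$ is constant or uniform. For constant $X$ we have $d_4>0$. Hence $d+d_4>\frac23(d_1+d_2+d_3)$ for every nonuniform law.

Near the uniform law, each of $d,d_1,\dots,d_4$ is asymptotic to half the corresponding $\chi^2$-divergence. Parseval's identity then gives $d=(1+o(1))(d_1+\dots+d_4)$. Thus (10) holds with $\kappa=3/4$ in a neighborhood of that law. Compactness of the complement of the neighborhood completes the proof of (10).

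Fix $0<\delta<(3\kappa-2)/4$, and define the following selectors.

- $Y_1$ reveals $X$ with probability $1/4$.
- $Y_2$ reveals each of $X_1,X_2,X_3$ with probability $1/4$, and $X_4$ with probability $\delta$.
- The common receiver $Z_c$ reveals $X_c$ with probability $1/4$, for $c=1,2,3$. Any further common receivers are copies of $Z_3$.

Every common receiver is degraded from every private receiver. Choose $\alpha,\beta$ with $\alpha+\beta=1$ and $\alpha=4\delta\beta$. Put $\lambda=\beta+\alpha\kappa\in(2/3,1)$. By (10),
$$\lambda\sum_{c=1}^3d_{Z_c}\le\alpha d_{Y_1}+\beta d_{Y_2}.\tag{11}$$

*The bound on $\mathcal R$.* Take a pair satisfying (2), and name the three common receivers $a,b,c$ so that $U_a-U_b-U_c-X$. Write $\Psi(U)=\alpha I(X;Y_1|U)+\beta I(X;Y_2|U)$. Then
$$
\begin{aligned}
R_0+R_1&\le I(U_c;Z_c)+\Psi(U_c)\le I(U_b;Z_c)+\Psi(U_b),\\
R_0+R_1&\le I(U_b;Z_b)+\Psi(U_b),\\
R_0&\le I(U_b;Z_b),\\
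R_0&\le I(U_a;Z_a)\le I(U_b;Z_a).
\end{aligned}
$$
The first line uses $Z_c\prec Y_1,Y_2$. Add the four lines with weights $\lambda$, $1-\lambda$, $2\lambda-1$ and $\lambda$. By (7) and (11), every point of $\mathcal R$ satisfies
$$3\lambda R_0+R_1\le\alpha C_1+\beta C_2.$$

*A better code.* Let $X$ and $U$ be independent and uniform on $\mathbb F_3^2$, and let $X'=X+U$. In units of $(\ln3)/16$,
$$\Omega_{Z_c}=1,\qquad\Omega_1=2,\qquad\Omega_2=3+16\delta^2.$$
By (1) with $k=2$, the pair with $R_0=\Omega_{Z_c}/2$ and $R_1$ equal to (9) is achievable. In the same units,
$$\alpha\Omega_1+\beta\Omega_2=3\beta+\alpha(2+4\delta)<3\lambda.$$
Hence this pair violates the bound on $\mathcal R$. ∎

### B. One missing pair

Relabel so that the missing pair consists of $Y_2$ and a common receiver $Z$. Let $X$ range over the vectors in $\{\pm1\}^4$ with $X_1X_2X_3X_4=-1$. Then $F=(X_1+X_2+X_3+X_4)/2$ takes the values $\pm1$. Put $\epsilon=1/28$ and $\delta=1/2000$.

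- $Y_1$ reveals $X_1$ with probability $\epsilon$, and each of $X_2,X_3,X_4$ with probability $\delta$.
- $Y_2=F$.
- $Z$ reveals $X_1$ with probability $\epsilon$.

For a $\pm1$ variable with mean $m$, the deficit $d=\ln2-H$ satisfies $m^2/2\le d\le m^2$. The means obey $m_1=2m_F-m_2-m_3-m_4$. The Cauchy–Schwarz inequality therefore gives $d_1\le14(d_F+d_2+d_3+d_4)$, and hence
$$2002\,d_Z\le2000\,d_{Y_1}+d_{Y_2}.\tag{12}$$

Now add an input $X_0$ whose alphabet has logarithmic size $C_0$. The private receivers see it without noise. Receiver $Z$ sees it with probability $r=2001/2002$, through an independent erasure channel. Any further common receivers see $X_0$ and nothing else. Tildes denote the enlarged input and outputs. This channel obeys every pattern that omits the given pair.

*The bound on $\mathcal R$.* Let $U$ be the auxiliary variable of $Z$, and put $h=H(X_0|U)$. The chain rule gives
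$$
\begin{aligned}
I(U;\tilde Z)&\le r(C_0-h)+\mathbb E\,d_Z(p_{X|U,X_0}),\\
I(\tilde X;\tilde Y_s|U)&\le h+C_s-\mathbb E\,d_{Y_s}(p_{X|U,X_0}).
\end{aligned}
$$
Add (2a), (2b) for $s=1$, and (2b) for $s=2$, with weights $1$, $2000$ and $1$. The terms in $h$ cancel. By (12), every point of $\mathcal R$ satisfies
$$2002R_0+2001R_1\le2001C_0+2000C_1+C_2.$$

*A better code.* Let $X$ be uniform, let $T$ be an independent uniform sign, and set
$$X'=T\cdot(X_1,-X_2,X_3,-X_4).$$
Let $U$ consist of $T$ and two independent uniform symbols $X_0,X_0'$. The coordinates of $X$ are pairwise independent, so $\mathbb E[FF'|U]=0$. Thus $F$ and $F'$ are independent given $U$, and
$$\Omega_Z=\epsilon^2\ln2,\qquad\Omega_1=(\epsilon^2+3\delta^2)\ln2,\qquad\Omega_2=0.$$

Take $R_0=rC_0+\Omega_Z/2$ and $R_1$ equal to (9). For large $C_0$ we have $R_0\le C_0$. The sum-rate conditions in (1) and the conditions at the further common receivers then hold, so the pair is achievable. It violates the bound on $\mathcal R$ because
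$$2002\,\Omega_Z-2000\,\Omega_1-\Omega_2=\Big(\frac{2}{784}-\frac3{2000}\Big)\ln2>0.\qquad∎$$

## Appendix B: Proof of Theorem 3 and of Theorem 2 for $L=1$

Put $q=64$, $\epsilon=4q/(q-1)^2$, $\delta=10^{-5}$ and $\iota=\ln\frac q{q-1}$. Define $\theta$ by $(1-\theta)\delta=2q\theta$, and set
$$\lambda_2=1-\theta/2,\qquad\lambda_3=\theta,\qquad\Lambda=\lambda_2+\lambda_3>1.$$

The input is $X=(A,B,X_0)$, where $A,B\in\mathbb Z_q$ are distinct and $X_0$ has an alphabet of logarithmic size $C_0$.

- $Y_1$ sees $X_0$. It also sees $(A,B)$ with probability $\delta$, and $A$ alone with probability $\epsilon-\delta$.
- $Y_2$ sees $A$, and sees $X_0$ with probability $r_2$.
- $Y_3$ sees $B$, and sees $X_0$ with probability $r_3$.

The numbers $r_2,r_3$ are fixed below and satisfy $\lambda_2r_2+\lambda_3r_3=1$.

For Theorem 2, let $Y_2,Y_3$ be the receivers in the two missing pairs, and let any further common receivers see only $X_0$. The inequalities (2) for $c=2,3$ still imply (6).

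### A. The bound on $\mathcal N$

Write $h=H(X_0|U_1)$, $W=(U_1,X_0)$ and $G=(U_1,U_2)$. We have
$$
\begin{aligned}
I(G;Y_2)&\le\ln q-H(A|G)+r_2\big(C_0-H(X_0|A,G)\big),\\
I(X;Y_1|G)&\le H(A|G)+H(X_0|A,G)+\delta H(B|A,X_0,G).
\end{aligned}
$$
Adding these and removing $U_2$ from the conditioning gives
$$N_1\le\ln q+r_2(C_0-h)+h+\delta H(B|A,W).\tag{13}$$

Next,
$$I(U_2;Y_2|U_1)+I(U_3;Y_3|U_1)-I(U_2;U_3|U_1)\le I(U_2,U_3;X|U_1),$$
and $I(X;Y_1|U_1,U_2,U_3)\le H(X|U_1,U_2,U_3)$. Therefore
$$N_2\le I(U_1;Y_2)+I(U_1;Y_3)+H(X|U_1).$$
Here $I(U_1;Y_2)\le r_2(C_0-h)+\ln q-H(A|W)$, and likewise for $Y_3$. Also $H(X|U_1)=h+H(A,B|W)$. Hence
$$N_2\le2\ln q+(r_2+r_3)(C_0-h)+h-I(A;B|W).\tag{14}$$
Finally,
$$N_3=h+\epsilon H(A|W)+\delta H(B|A,W).\tag{15}$$

Add the inequalities (6) with weights $1-3\theta/2$, $\theta/2$ and $\theta/2$, and substitute (13)–(15). The terms in $h$ cancel, leaving
$$\Lambda R_0+R_1\le C_0+\Lambda\ln q+\max_{p(a,b)}\Phi,\qquad \Phi=(1-\theta)\delta H(B|A)+\tfrac{\theta\epsilon}2H(A)-\theta I(A;B).$$

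We claim that the uniform law on distinct pairs maximizes $\Phi$. Put
$$d_A=\ln q-H(A),\qquad d_B=\ln q-H(B),\qquad d_{B|A}=\ln(q-1)-H(B|A).$$
Let $u$ be uniform on $\mathbb Z_q$, and let $\tilde p(b)=(1-p_A(b))/(q-1)$. Then $\tilde p-u=(u-p_A)/(q-1)$. Data processing gives $D(p_B\|\tilde p)\le d_{B|A}$.

For probability vectors, Pinsker's inequality gives $\|p-p'\|_2^2\le\frac12\|p-p'\|_1^2\le D(p\|p')$. Bounding $d_B$ by the $\chi^2$-divergence, we obtain
$$d_B\le q\|p_B-u\|_2^2\le2q\|\tilde p-u\|_2^2+2q\|p_B-\tilde p\|_2^2\le\tfrac\epsilon2d_A+2q\,d_{B|A}.$$
Since
$$\Phi-\Phi_{\rm unif}=\theta\big[d_B-\tfrac\epsilon2d_A-(2q+1)d_{B|A}\big],$$
the claim follows. Thus every point of $\mathcal N$ satisfies
$$\Lambda R_0+R_1\le\Gamma:=C_0+\Lambda\ln q+(1-\theta)\delta\ln(q-1)+\tfrac{\theta\epsilon}2\ln q-\theta\iota.\tag{16}$$

### B. A better code

We combine repetition with a covering step of Marton's type [16]. Put
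$$a=(2\epsilon-\epsilon^2)\ln q,\qquad s=(2\delta-\delta^2)\ln(q-1),\qquad b=s+\iota.$$
Fix $a'<a$ and $s'<s$. Draw $\lceil e^{na'}\rceil$ $A$-words and $\lceil e^{nb}\rceil$ $B$-words independently and uniformly from $\mathbb Z_q^n$.

Call two words compatible if they differ in every position, an event of probability $e^{-n\iota}$. By the Chernoff bound, with probability tending to one every $A$-word has at least $\lceil e^{ns'}\rceil$ compatible $B$-words. Encode a uniform pair $(i,j)$, with $j\le\lceil e^{ns'}\rceil$, by the $i$th $A$-word and its $j$th compatible $B$-word.

Send each symbol pair twice. In each of the $k=2n$ channel uses, add an independent uniform shift from $\mathbb Z_q$ to both $A$ and $B$. Let $U$ consist of these shifts and an independent uniform sequence $X_0^k$.

Given $U$, receiver $Y_1$ sees about $(2\epsilon-\epsilon^2)n$ positions of the $A$-word. A wrong word agrees in each position with probability $1/q$, so a union bound shows that $i$ is decoded reliably.

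It also sees about $(2\delta-\delta^2)n$ positions of the $B$-word. Given the $A$-word and the indices of its compatible words, those words are independent and uniform over $(q-1)^n$ possibilities. Hence $j$ is decoded reliably as well.

Fix lists for which decoding is reliable. The shifts make each of $A^k$ and $B^k$ uniform. By Fano's inequality and the sizes of the lists, up to $o(n)$,
$$
\begin{aligned}
I(X^k;Y_1^k|U)&\ge n(a'+s'),\\
I(U;Y_2^k)&\ge k\ln q-na+kr_2C_0,\\
I(U;Y_3^k)&\ge k\ln q-nb+kr_3C_0.
\end{aligned}
$$
Choose $r_2,r_3$ so that also $2(r_2-r_3)C_0=a-b$. As $C_0\to\infty$, both tend to $1/\Lambda<1$. Consider the pair
$$R_0=\ln q-a/2+r_2C_0=\ln q-b/2+r_3C_0,\qquad R_1=(a+s)/2.$$
For large $C_0$ we have $R_0\le C_0$, which gives the sum-rate condition in (1) and the conditions at any further common receivers. Letting $n\to\infty$, $a'\to a$ and $s'\to s$ shows that the pair lies in the capacity region.

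Using the two expressions for $R_0$ with weights $\lambda_2$ and $\lambda_3$, we find
$$2(\Lambda R_0+R_1-\Gamma)=\theta\Big[\iota-\tfrac{\epsilon^2}2\ln q-2q\delta\ln(q-1)\Big]>\theta\,(0.0157-0.0087-0.0054)>0.$$
The pair therefore violates (16). ∎

## Appendix C: Proof of Theorem 4

The use of sofic groups and approximation in rank follows Kühne and Yashfe [10]. Encoding equations by invariant subspaces is an idea from quiver representations [17]. Chan and Grant [18] earlier used network codes to force prescribed entropies.

We rely on two published results.

**(F1)** There is a finitely presented solvable group with undecidable word problem [19]. Solvable groups are sofic (see [10]). Thus, for each word $w\ne1$ and each $\eta>0$, the generators can be assigned permutations of some $k$ points so that every relator moves at most $\eta k$ points and $w$ fixes at most $\eta k$ points.

**(F2)** For random vectors $A,B$ in a finite vector space over $\mathbb F_2$, put $d[A;B]=H(A^*+B^*)-\frac12H(A)-\frac12H(B)$, where $A^*,B^*$ are independent copies. With $Z=A+B$,
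$$\sum_zp(z)\,d[(A|Z=z);(B|Z=z)]\le3I(A;B)+2H(Z)-H(A)-H(B).$$
Moreover, for any $A,B$ there is a subspace $V$ whose uniform variable $U_V$ satisfies $d[A;U_V]\le11\,d[A;B]$. These are Lemma A.2 and Theorem 1.8 of [20], the entropic Balog–Szemerédi–Gowers and polynomial Freiman–Ruzsa theorems.

We have $d[A;U_V]=H(A\bmod V)+\frac12(\dim V-H(A))$ and $H(A)\le H(A\bmod V)+\dim V$. Consequently,
$$H(A\bmod V)\le2d[A;U_V],\qquad\dim V\le H(A)+2d[A;U_V].\tag{17}$$

### A. An undecidable problem about subspaces

Consider noncommuting generators $g_1,\dots,g_m$ with $m\ge1$, put $g_0=1$, and take finitely many relations $\sum_{a,b=0}^m\gamma_{ab}g_ag_b=0$ over $\mathbb F_2$. Call this system *approximable* if, for every $\eta>0$, there are $k\times k$ matrices $\rho_0=I,\rho_1,\dots,\rho_m$, for some $k$, at which every relation evaluates to a matrix of rank at most $\eta k$.

**Lemma 3.** *Approximability is undecidable.*

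*Proof.* Take the group in (F1) and a word $w$. Use its generators and their inverses, together with its relations and the inverse relations. Add four generators and the relation
$$p_1(w+1)q_1+p_2(w+1)q_2=1.$$
Make all relations quadratic by introducing a generator for each prefix of each monomial.

If $w=1$ in the group, then $1$ lies in the ideal generated by the relations. Evaluating a fixed expression for $1$ gives $k=O(\eta k)$, so the system is not approximable.

If $w\ne1$, use the permutation matrices from (F1). A permutation matrix $\Pi$ satisfies $\operatorname{rank}(\Pi+I)=k-\#\text{cycles}$. The group relations therefore have rank at most $\eta k$, while $w+1$ has rank at least $(1-\eta)k/2$. We can choose $p_i,q_i$ so that the two products are projections onto disjoint sets of coordinates covering all but $\eta k$ of them. The system is then approximable. ∎

Let $\mathcal M$ be the space of pairs $(y,x)$, where $y=(y_a)_{0\le a\le m}$ and $x=(x_{ab})_{0\le a,b\le m}$ are binary, $x_{0b}=x_{b0}$ for all $b$, and $\sum\gamma_{ab}x_{ab}=0$ for every relation. Define
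$$\phi(y,x)=(y_0,x_{00}),\qquad T_*(y,x)=(y,0),\qquad T_b(y,x)=((x_{ab})_a,0)\quad(0\le b\le m).$$
These maps act letter by letter on $\mathcal M\otimes\mathbb F_2^k$.

**Lemma 4.** *The system is approximable if and only if, for every $\eta>0$, some $\mathcal M\otimes\mathbb F_2^k$ has a subspace $V$, invariant under $T_*,T_0,\dots,T_m$, with*
$$\dim V\le(2+\eta)k,\qquad\dim\phi V\ge(2-\eta)k.$$

*Proof.* Given the matrices, let $V$ consist of all $((\rho_au)_a,(\rho_a\rho_bv)_{a,b})$, where $u$ is arbitrary and $v$ lies in the common kernel of the evaluated relations. This subspace is invariant. The map $\phi$ is injective on it, and its dimension is between $2k-O(\eta k)$ and $2k$.

Conversely, invariance under $T_*$ splits $V$ into a $y$-part $V_1$ and an $x$-part $V_2$. The kernel of $\phi$ in $V$ has dimension at most $2\eta k$. Hence $y_0$ is injective on a subspace $V_1'\subseteq V_1$ of codimension at most $2\eta k$. Choose matrices with $\rho_0=I$ and $y_a=\rho_ay_0$ on $V_1'$.

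On a subspace of $V_2$ of codimension $O(\eta k)$, every $T_b$ takes values in $V_1'$. There
$$x_{ab}=\rho_ax_{0b}=\rho_ax_{b0}=\rho_a\rho_bx_{00}.$$
On this subspace $x_{00}$ ranges over a space of dimension $k-O(\eta k)$, and every evaluated relation vanishes on that space. ∎

### B. The channel

Put $\ell=m+3$ and $N=2\ell+1$. On $\mathcal M^N$, let $\sigma$ shift the blocks cyclically, and let
$$D=\operatorname{diag}(I,T_0,\dots,T_m,T_*,I,0,\dots,0).$$
The two identity blocks are in positions $0$ and $\ell$. The product of $D$ with its cyclic shift by $\ell$ positions is the projection onto block $0$. It follows that the subspaces of $\mathcal M^N\otimes\mathbb F_2^k$ invariant under $\sigma$ and $D$ are exactly the spaces $V^N$ with $V$ invariant under $T_*,T_0,\dots,T_m$.

Let $\phi$ act blockwise. Put $t=2N$ and $c=N\dim\mathcal M-t\ge0$. The input consists of $W,W'\in\mathcal M^N$ and $F_1,F_2,F_3\in\mathbb F_2^c$. The outputs are
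$$
\begin{aligned}
Y_1&=(\phi W,\phi W',F_1,F_2,F_3), & Y_4&=(W+W',F_1,F_2),\\
Y_2&=(W,F_2,F_3), & Y_5&=(W+\sigma W',F_1,F_2),\\
Y_3&=(W',F_1,F_3), & Y_6&=(W+DW',F_1,F_2).
\end{aligned}
$$
We show that $(R_0,R_1)=(3c,2t)$ lies in the capacity region if and only if the system is approximable. By Lemma 3, this proves the theorem.

### C. Achievability

Take $V$ from Lemma 4 and a uniform input over $k$ uses. Let $U$ consist of the sequences $F_1^k,F_2^k,F_3^k$ and the cosets of $W^k$ and $W'^k$ modulo $V^N$. By invariance, each common output $Y$ satisfies
$$I(U;Y^k)=k(t+3c)-N\dim V\ge k(3c-N\eta).$$
Also $I(X^k;Y_1^k|U)=2N\dim\phi V\ge k(2t-2N\eta)$ and $I(U;Y_1^k)\ge3ck$. Apply (1) and let $\eta\to0$.

### D. Converse

Take reliable codes whose rates tend to $(3c,2t)$. From now on, letters denote sequences of length $n$. Each common output has $t+3c$ bits per use, so Fano's inequality gives
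$$H(Y_j|M_0)\le nt+o(n)\quad(2\le j\le6),\qquad H(Y_1|M_0)\ge2nt-o(n).$$

Any two of $Y_2,Y_3,Y_4$ determine the input, and hence $Y_1$. Their pairwise mutual informations given $M_0$ are therefore $o(n)$. Each $F_i$ is seen by two of these receivers, so $H(F_i|M_0)=o(n)$. Conditionally on $M_0$, and up to $o(n)$, we conclude that:

- $W$, $W'$ and $Z=W+W'$ have entropy $nt$ and are pairwise independent;
- $H(\phi W)=nt$;
- $H(W+TW')\le nt$ for $T\in\{I,\sigma,D\}$.

Apply (F2) for each value of $M_0$. This gives subspaces $\mathsf V(m_0,z)$ for which $d[(W|m_0,z);U_{\mathsf V(m_0,z)}]$ has mean $o(n)$.

Draw $Z^*$ from the conditional law of $Z$ given $(M_0,W)$, independently of everything else, and put $\Theta=(M_0,Z^*)$. Then
$$I(Z^*;W,W'|M_0)=I(Z;W|M_0)=o(n),$$
so the three conclusions above also hold conditionally on $\Theta$. Let $\mathsf V=\mathsf V(\Theta)$, and let $g$ denote reduction modulo $\mathsf V$. Since $(W,\Theta)$ has the same law as $(W,M_0,Z)$, (17) gives
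$$H(gW|\Theta)=o(n),\qquad\mathbb E\dim\mathsf V\le nt+o(n).\tag{18}$$

For $T\in\{I,\sigma,D\}$, put $\Sigma=W+TW'$. Then
$$
\begin{aligned}
H(\Sigma|\Theta)&=H(g\Sigma|\Theta)+H(\Sigma|g\Sigma,\Theta)\\
&\ge H(gTW'|W,\Theta)+H(W|gW,W',\Theta)\\
&\ge H(gTW'|\Theta)+nt-o(n).
\end{aligned}
$$
Hence $H(gTW'|\Theta)=o(n)$. The three maps $gT$ have common kernel $\mathsf V'=\mathsf V\cap\sigma^{-1}\mathsf V\cap D^{-1}\mathsf V$, so
$$\mathbb E\dim\mathsf V'\ge H(W'|\Theta)-o(n)=nt-o(n).$$
Given $gW$, the vector $\phi W$ lies in a known coset of $\phi\mathsf V$. Thus (18) also gives $\mathbb E\dim\phi\mathsf V\ge nt-o(n)$.

It follows that the nonnegative quantities
$$\dim\mathsf V-\dim\mathsf V',\qquad\dim\mathsf V-\dim\phi\mathsf V,\qquad nt-\dim\phi\mathsf V$$
all have mean $o(n)$. Fix a value of $\Theta$ at which all three are $o(n)$.

The codimension of $\mathsf V\cap T^{-1}\mathsf V$ in $\mathsf V$ is subadditive under products of maps $T$. The monoid generated by $\sigma$ and $D$ is finite and does not depend on $n$. Intersecting $T^{-1}\mathsf V$ over that monoid therefore gives an invariant subspace of codimension $o(n)$ in $\mathsf V$.

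This subspace has the form $V^N$, where $V$ is invariant under $T_*,T_0,\dots,T_m$ and
$$\dim V\le2n+o(n),\qquad\dim\phi V\ge2n-o(n).$$
By Lemma 4, the system is approximable. ∎
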